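\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbd}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\hv}{\hat v}
\newcommand{\hf}{\hat f}
\newcommand{\fg}{\mathfrak g}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Small energy estimates for collapsing K\"ahler-Einstein metrics: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a polarised K\"ahler-Einstein manifold of complex dimension $n$, and write $Z_r$ for the set of points within distance $r$ of a point where $|\Riem|\geq r^{-2}$. Chen and Donaldson \cite{CD2}, extending their work on threefolds \cite{CD1}, considered compact $M$ with positive Einstein constant and diameter at most $D$. They bounded the curvature on any ball whose normalised $L^2$ energy is below a threshold $\epsilon_0(n,D)$, and deduced that $\Vol(Z_r)\leq C(n,D)r^4\int|\Riem|^2$. Cheeger and Naber \cite{CN} obtained a volume bound of order $r^4$ without a polarisation, and Jiang and Naber \cite{JN} proved one for all non-collapsed Einstein manifolds. These results use compactness arguments with a fixed lower bound on volume, and give no rate as that bound tends to zero. In the collapsed setting there are small energy estimates for the scale-invariant $L^n$ norm of the curvature (see \cite{A2}, \cite{CT}), and regularity theorems under hypotheses on the local fundamental group \cite{NZ}.

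Here we drop the diameter bound and the sign condition, and find how the threshold depends on the volume. A power of the volume suffices, and for the averaged $L^2$ energy the critical power is $n-3$. Our hypotheses are as follows.

\begin{itemize}
\item $(M,g,\omega)$ is a complete K\"ahler manifold of complex dimension $n\geq4$, either compact or Stein, with $\Ric=\lambda g$ for some $\lambda\in\bR$.
\item The periods of $\omega$ are multiples of $2\pi$.
\item The radii of the balls considered satisfy $r\leq1$ and $|\lambda|r^2\leq1$.
\end{itemize}

Fix $p\geq2$. Writing $\Av$ for an average, we define the volume ratio and the energy of a ball by
$$v(x,r)=r^{-2n}\Vol\, B(x,r),\qquad E(x,r)=r^{2p}\,\Av_{B(x,r)}|\Riem|^p .$$

\begin{thm}
Let $a\geq0$ and $p+a>n-1$. There are $\epsilon=\epsilon(n,p,a)>0$ and $K=K(n)$ such that if
$$E(x,r)\leq\epsilon\, v(x,r)^a$$
then $|\Riem|\leq Kr^{-2}E(x,r)^{1/p}$ on $B(x,r/2)$.
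\end{thm}

For $p=2$ we can take any $a>n-3$. This contains the main theorem of \cite{CD2}, where $v$ is bounded below (cover a large ball by smaller ones, and in dimensions $2$ and $3$ use $M\times M$). For $p>n-1$ we can take $a=0$, which gives an estimate below the scale-invariant exponent with no reference to volume.

\begin{cor}
For $p,a$ as above and $r\leq10^{-3}\min(1,|\lambda|^{-1/2})$,
$$\int_{Z_r}v(x,r)^a\,dx\leq C(n,p,a)\,r^{2p}\int_M|\Riem|^p .$$
In particular, if $|\lambda|\leq1$ and unit balls have volume at least $\kappa$, then $\Vol(Z_r)\leq C(n,a)\kappa^{-a}r^4\int_M|\Riem|^2$ for every $a>n-3$.
\end{cor}

The number $n-1$ in Theorem 1 cannot be lowered. We see this from a metric constructed by Apostolov and Cifarelli \cite{AC}.

\begin{thm}
There is a complete, non-flat, Ricci-flat K\"ahler metric on $\bC^n$ such that, for $2\leq p<n$ and large $R$,
$$C^{-1}R^{-1}\leq v(0,R)\leq CR^{-1},\qquad E(0,R)\leq CR^{p+1-n}.$$
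Hence, by rescaling, Theorem 1 is false whenever $p+a<n-1$.
\end{thm}

In particular the $L^2$ threshold must depend on the volume in every dimension $n\geq4$. We do not settle the borderline case $p+a=n-1$.

Theorem 1 follows from a stronger statement involving the circle bundle $\pi:P\to M$ of the polarisation. Let $\eta$ be its connection form, so $d\eta=\pi^*\omega$. For $q\in\pi^{-1}(x)$ let $\cB(q,r)$ be the set of endpoints of paths from $q$ whose projection has length less than $r$ and along which $\int|\eta|<r^2$. Using the volume form $\eta\wedge\omega^n/n!$, put
$$\hv(x,r)=r^{-2n-2}\,\Vol\,\cB(q,r).$$
Let $\rho(x)$ be the supremum of those $r$ for which $|\Riem|\leq r^{-2}$ on $B(x,r)$. This is a $1$-Lipschitz function, unless $M$ is flat. Set $\beta=10^{-3}$.

\begin{thm}
For $p,a$ as in Theorem 1 there is $\epsilon_1(n,p,a)>0$ such that $\rho(x)\leq\beta r$ implies $E(x,r)\geq\epsilon_1\hv(x,r)^a$.
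\end{thm}

To prove this we take balls which nearly minimise $E/\hv^a$ and unwrap them to a flat ball with a singular set $S$. A collapsing direction in $P$ makes $\hv(x,r)$ grow like $r^{-1}$ as $r\to0$, and like $r^{-2}$ if the direction is not horizontal. In the second case minimality forces $\dim S<2$, and this is where $p+a>n-1$ comes from. We then remove $S$ by complex analysis.

Several ingredients are borrowed. We use the rigidity theorem of \cite{CD2} and adapt the Hartogs argument given there. The unwrapping is in the spirit of Fukaya \cite{F}, the peak functions are modelled on the sections of Donaldson and Sun \cite{DS}, and the last step is a version of the Chern-Simons argument of Cheeger, Colding and Tian \cite{CCT}. Limits of the circle bundle over collapsing K\"ahler manifolds, and their dependence on holonomy, were studied for a different purpose by Hattori and Yamashita \cite{Ha}, \cite{HY}.

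\section{Theorem 3 implies Theorem 1}

We write $c,C$ for positive constants whose values can change. The quantities $v,\hv,E$ are unchanged if we multiply $g$ and $\eta$ by $s^{-2}$ and radii by $s^{-1}$. After such a rescaling we give $P$ the metric $\pi^*g+\eta^2$. By O'Neill's formulae its Ricci tensor is $(\lambda-\frac12)\pi^*g+\frac n2\eta^2$. So when $|\lambda|\leq1$ this tensor and its covariant derivative are bounded in terms of $n$. Also $B(q,1)\subset\cB(q,1)\subset B(q,2)$.

\begin{lem} With constants depending only on $n$:
\begin{enumerate}
\item[(a)] $2v(x,s)\leq\hv(x,s)\leq C$;
\item[(b)] $\hv(y,t)\geq c\,\hv(x,s)$ if $t\leq s$ and $d(x,y)\leq s$;
\item[(c)] $\Av_{\cB(q,s)}(h\circ\pi)\leq C\,\Av_{B(\pi(q),s)}h$ for functions $h\geq0$.
\end{enumerate}
\end{lem}

Rescale so that $s=1$; the fibres then have length at least $2\pi$. The set $\cB(q,1)$ meets each fibre over $B(x,1)$ in a set of length at least $2$, and Bishop's inequality on $P$ completes (a). For (b), take $q'$ over $y$ with $d(q,q')\leq1$. The ball $B(q',t)$ is covered by $C/t$ vertical translates of $\cB(q',t)$. So Bishop-Gromov comparison on $P$ gives
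$$Ct^{-1}\,t^{2n+2}\,\hv(y,t)\geq\Vol\, B(q',t)\geq c\,t^{2n+1}\Vol\, B(q',3)\geq c\,t^{2n+1}\hv(x,1).$$
For (c), if $y,y'\in B(x,1)$ then parallel transport carries $\cB(q,1)\cap\pi^{-1}(y)$ into $B(q,4)\cap\pi^{-1}(y')$. Averaging over $y'$, the first set has length at most $C\hv(x,1)/v(x,1)$. This proves the lemma.

\medskip

On an Einstein manifold $\Delta|\Riem|\geq-C|\Riem|^2$. The mean value inequality of \cite{LS}, which needs no lower bound on volume, and elliptic estimates on local covers give
\begin{equation}\label{moser}
|\nabla^k\Riem|(y)\leq C(n,k)\,t^{-2-k}E(y,t)^{1/p}\qquad\mbox{for }t\leq\rho(y).
\end{equation}
In the situation of Theorem 1, any $y\in B(x,r/2)$ has $E(y,r/4)\leq CE(x,r)$ and $\hv(y,r/4)\geq c\,v(x,r)$. If $\epsilon$ is small, Theorem 3 gives $\rho(y)>\beta r/4$, and Theorem 1 follows from (\ref{moser}).

For Corollary 1, a point $x\in Z_r$ has $\rho(x)\leq r$, so $E(x,r/\beta)\geq c\,v(x,r)^a$. Now integrate, using Fubini's theorem and volume doubling.

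\section{Reduction of Theorem 3 to a flat limit}

Suppose that Theorem 3 is false. Then there is a sequence of balls $B(x,r)$ with $\rho(x)\leq\beta r$ and $E/\hv^a\to0$. For each of them, the pairs $(y,s)$ with $d(x,y)+s\leq r$ and $\rho(y)\leq\beta s$ form a compact set on which $E$ is continuous and positive. So $E/\hv^a$ has a positive infimum there. Choose a pair at which it is at most twice the infimum, and rescale to make $s=1$.

We obtain pointed manifolds $(M_i,x_i)$ with bundles $P_i$. The fibres have length $\ell_i\geq2\pi$, and the periods of $\omega_i$ are multiples of $\ell_i$. Write $E_i,v_i,\hv_i$ for the values at $(x_i,1)$, and $B_i=B(x_i,1/2)$. Then $\rho(x_i)\leq\beta$ and $0<E_i\to0$, hence $\lambda_i\to0$. For $t\leq1/2$ our choice gives
\begin{equation}\label{min}
E(y,t)\geq\tfrac12\left(\hv(y,t)/\hv_i\right)^aE_i\qquad\mbox{if $y\in B_i$ and $\rho(y)\leq\beta t$,}
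\end{equation}
while Fubini's theorem gives
\begin{equation}\label{fub}
\int_{B_i}E(y,t)\,dy\leq Ct^{2p}v_iE_i .
\end{equation}
Together with Lemma 1(b), these imply
\begin{equation}\label{mink}
\Vol\{y\in B_i:\rho(y)\leq t\}\leq Ct^4v_i\qquad\mbox{for all }t>0.
\end{equation}
Lemma 1(c) gives the corresponding bound in $P_i$. We record three consequences, with constants independent of $i$.
\begin{enumerate}
\item[(A)] Where $\rho\geq c$ in $B_i$, the curvature and its derivatives tend to zero, by (\ref{moser}).
\item[(B)] For each $\varepsilon>0$, every point of $B(x_i,1/4)$ is within $\varepsilon$ of a point where $\rho\geq c(\varepsilon)$.
\item[(C)] Two points of $B(x_i,1/10)$ at distance $d$, at which $\rho\geq c$, are joined by a path of length at most $d+\varepsilon$ on which $\rho\geq c'(c,\varepsilon)$. The same holds for points of $P_i$ over this ball, if $d\leq1/10$.
\end{enumerate}
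For (C), consider minimal geodesics between small balls about the two points. One which meets $\{\rho\leq t\}$ spends length $t$ in $\{\rho\leq2t\}$. By (\ref{mink}) and the segment inequality \cite{CC}, the proportion of such geodesics is $O(t^3)$.

\subsection*{Unwrapping}

Let $\varphi(y)=|y|^2/2$ on $\bC^n$. The model for $P_i$ is the Heisenberg group $\bH=\bC^n\times\bR$, with coordinates $(y,\tau)$ and connection form $d\tau+{\rm Im}\,\partial\varphi$. Its automorphism group is $\bH\rtimes U(n)$. Put $U=\{|y|<1/4\}$.

When we speak of a sequence of maps on an open set, we mean that they are defined over any given compact subset of it for large $i$. Convergence is on compact subsets, and $\dim$ means Hausdorff dimension. By general position, removing a closed set of dimension less than $2n-2$ from a convex domain in $\bC^n$ leaves it connected and simply connected.

\begin{prop}
After passing to a subsequence there is a $1$-Lipschitz function $\rho_\infty$ on $U$, whose zero set $S$ satisfies $0\notin S$ and $\dim S<2n-2$, and there are maps $\hf_i:(U\setminus S)\times\bR\to P_i$ with the following properties. They commute with the vertical flows and cover maps $f_i:U\setminus S\to M_i$ with $d(f_i(0),x_i)\leq2\beta$. The pulled-back metrics, complex structures and connection forms converge smoothly to the standard ones, and $\rho\circ f_i\to\rho_\infty$.
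\end{prop}

For $o\in B(x_i,\beta)$ and $y\in T_oM_i$ with $|y|<1/4$, let $m_o(y)$ be the minimum of $\rho$ on the geodesic $\exp_o([0,1]y)$. The geodesic flow preserves Liouville measure, so (\ref{mink}) shows that the pairs $(o,y)$ with $m_o(y)\leq t$ have measure at most $Ct^3v_i$. Hence we can choose $o_i$ such that $m_i=m_{o_i}$ satisfies $\int_Um_i^{-5/2}\leq C$. Here we identify $T_{o_i}M_i$ with $\bC^n$ by a unitary frame.

Fix $t>0$. If $m_i(y)\geq t$ and $i$ is large then, by (A), $\exp_{o_i}$ is nearly isometric on the $t/2$-neighbourhood of the segment $[0,y]$. So $\max(m_i,t)$ is $2$-Lipschitz for large $i$, and a subsequence of the $m_i$ converges uniformly to a Lipschitz function $m$ with $\int m^{-5/2}<\infty$. Thus $\Sigma=\{m=0\}$ has dimension at most $2n-5/2$, and $0\notin\Sigma$.

Lifting radial geodesics horizontally, we extend $\exp_{o_i}$ to a map $U\times\bR\to P_i$ commuting with the vertical flows. Over $U\setminus\Sigma$ the pulled-back structures converge to the standard ones, and we may suppose that $\rho\circ\exp_{o_i}$ converges. The limit extends to a $1$-Lipschitz function $\rho_\infty$ on $U$, since almost every segment misses $\Sigma$. Its zero set $S$ lies in $\Sigma$.

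It remains to correct the maps near $\Sigma\setminus S$. Suppose that we have suitable maps $\hf_i$ over an open set $\Omega\supset U\setminus\Sigma$. Take $y\notin\Sigma$ and let $B=B(y,\rho_\infty(y)/2)\cap U$. The exponential construction at $\hf_i(y,0)$ gives asymptotically standard maps $e_i$ over a slightly larger ball, which agree with $\hf_i$ to first order at $(y,0)$, up to $o(1)$. Since $B\cap\Omega$ is simply connected, $\hf_i=e_i\circ\phi_i$ over this set, where $\phi_i$ tends to the identity. Using a cut-off function on $B$, change $\phi_i$ to the identity over the ball of half the radius. This adds that ball to $\Omega$. Finitely many such steps cover any compact subset of $U\setminus S$, and a diagonal argument completes the proof.

\medskip

Because $\rho\circ f_i\to\rho_\infty$, a path from $f_i(y)$ on which $\rho\geq c$, of length less than $1/5-|y|$, lifts through $f_i$ for large $i$. The same is true for $\hf_i$. So by (B) and (C) the maps $f_i$ and $\hf_i$ take small balls onto $o(1)$-dense subsets of balls of the same radius.

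Put $W=\{|y|<1/100\}$. There are points within $\beta$ of $x_i$ where $|\Riem|\geq\beta^{-2}$, and by (A) we have $\rho\to0$ at these points. It follows that
\begin{equation}\label{nonempty}
S\cap W\neq\emptyset .
\end{equation}

\subsection*{Identifications}

Call a local diffeomorphism $\gamma$ with $\hf_i\circ\gamma=\hf_i$ an {\it identification}. Two points with the same image determine a unique germ of one. It preserves $\rho\circ f_i$ and the pulled-back structures, so it is close to an automorphism of $\bH$. We consider only those which move the origin by less than $1/10$. By path lifting and simple connectivity they extend over compact subsets of $\{|y|<1/10\}\setminus S$.

After passing to a subsequence, the sets of identifications converge to a set $\hat G$ of automorphisms preserving $S\times\bR$. Among automorphisms moving the origin by less than $1/10$, this set is closed under limits, inverses and products. So near the identity it is a Lie subgroup, with Lie algebra $\hat\fg$ say. In the same way the $f_i$ give a local group $G$ of unitary motions of $\bC^n$, with Lie algebra $\fg$. The following facts hold for $\hf_i$, and likewise for $f_i$ with $v_i$ in place of $\hv_i$.

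\begin{enumerate}
\item[(D)] For $q,q'\in(W\setminus S)\times(-1/100,1/100)$ we have $d(\hf_iq,\hf_iq')\to\min_{\gamma\in\hat G}d(q,\gamma q')$. This follows by lifting the paths in (C).
\item[(E)] On a compact subset of $(W\setminus S)\times[\tau,\tau+1]$ the map $\hf_i$ is at most $C/\hv_i$-to-one for large $i$, with $C$ independent of the subset. Indeed, suppose that a point has $k$ preimages. By (B) and (C), join it to a nearby ball of definite radius on which $\rho\geq c$. This ball has volume at least $c\hv_i$, and it lifts with multiplicity $k$ to a bounded region of $\bH$.
\item[(F)] For $x\in W$ the stabiliser $\hat G_x$ of $(x,0)$ is a compact group. An element of $\hat G$ which moves $(x,0)$ slightly is close to $\hat G_x$, so near $(x,0)$ the orbit of $\hat G$ is that of $\hat\fg$. If $\hat\fg$ vanishes at $(x,0)$, the identifications which move this point slightly are therefore $o(1)$-close to $\hat G_x$, and so are closed under composition. They form a finite group $\Gamma_i$, acting freely, and $|\Gamma_i|\leq C/\hv_i$ by (E).
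\end{enumerate}

For $x\in W$ consider the tangent space to the $\hat G$-orbit at $(x,0)$. Set $\delta(x)=0$ if it is zero, $\delta(x)=1$ if it is a horizontal line, and $\delta(x)=2$ otherwise.

\begin{lem}
In a neighbourhood of $x\in W$ we have $\dim S\leq2n-2p-a\delta(x)$.
\end{lem}

Write $\delta=\delta(x)$. For $y$ near $x$ and small $t$, the orbit of $q=(y,0)$ contains $k\geq ct^{-\delta}$ points $q_j$ near $q$ for which the sets $\cB(q_j,t/2)\subset\bH$ are disjoint. This is clear for a curve when $\delta=1$, and for a surface when $\delta=2$. On a curve transverse to the horizontal distribution we can space the points $Ct^2$ apart.

Suppose $y\notin S$. Almost every segment from the projection of $q_j$ misses $S$. So $\cB(q_j,t/2)$ has a compact subset of volume $ct^{2n+2}$ which $\hf_i$ maps into $\cB(\hf_iq,t)$ for large $i$. By (E),
$$\hv(f_i(y),t)\geq c\,k\,\hv_i\geq c\,t^{-\delta}\hv_i .$$
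If also $d(y,S)<\beta t$, then (\ref{min}) gives $\liminf E(f_i(y),t)/E_i\geq ct^{-a\delta}$. By (\ref{fub}), (E) and Fatou's lemma, the set of such $y$ has measure at most $Ct^{2p+a\delta}$. The lemma follows.

\medskip

Since $p\geq2$ and $p+a>n-1\geq3$, we conclude that in $W$
\begin{equation}\label{dims}
\begin{array}{ll}
\dim S\leq2n-4&\mbox{everywhere},\\
\dim S<2n-5&\mbox{near points where }\delta\geq1,\\
\dim S<2&\mbox{near points where }\delta=2.
\end{array}
\end{equation}

\section{Proof of Theorem 3: Removing the singular set}

We show that (\ref{dims}) contradicts (\ref{nonempty}). The first step is to extend the charts across $S$.

\begin{prop}
Suppose that $\dim S<2n-5$ near $x\in W$. There is a ball $N$ about $x$ and, for large $i$, there are local biholomorphisms $F_i:N\to M_i$ and functions $u_i$ with $F_i^*\omega_i=\dbd u_i$, such that the following hold.
\begin{enumerate}
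\item[(a)] On $N\setminus S$ we have $F_i=f_i\circ\sigma_i$, where $\sigma_i\to{\rm id}$ and $u_i\to\varphi$ smoothly.
\item[(b)] On $N$ we have $u_i\leq\varphi+o(1)$ and, with $h_i\to0$ smoothly,
\begin{equation}\label{MA}
\log\det(2\partial_j\db_ku_i)=h_i-\lambda_iu_i .
\end{equation}
\item[(c)] Let $\gamma_i$ be identifications of $f_i$ converging to an element $\gamma\in G$ which moves $x$ sufficiently little. Then the maps $\sigma_i^{-1}\gamma_i\sigma_i$ extend to holomorphic maps $\gamma_i'\to\gamma$ on a fixed neighbourhood of $x$. There $F_i\circ\gamma_i'=F_i$, and $(u_i-\varphi)\circ\gamma_i'-(u_i-\varphi)\to0$ uniformly.
\item[(d)] If $u_i\geq\varphi-o(1)$ on a neighbourhood of $x$ then $x\notin S$.
\end{enumerate}
\end{prop}

By the dimension bound, almost every small $5$-sphere centred at $x$ in a complex $3$-plane misses $S$. So in suitable affine coordinates $(z,w)\in\bC^{n-3}\times\bC^3$ centred at $x$, the closure of a shell
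$$V=\{|z|<b,\ b^{-1}<|w|<b\},\qquad b>1,$$
misses $S$. Theorem 3 of \cite{CD2} states that if complex structures on $V$ converge in $C^{1,\alpha}$ to the standard one, then any smaller shell of this form has holomorphic embeddings into them converging to the inclusion in $C^{2,\alpha}$. After decreasing $b$ we therefore have holomorphic maps $F_i=f_i\circ\sigma_i$ on $V$, and $\sigma_i\to{\rm id}$ smoothly by elliptic regularity.

Let $V^+=\{|z|<b,\ |w|<b\}$. If $M_i$ is Stein, $F_i$ extends holomorphically to $V^+$ by Hartogs' theorem. If $M_i$ is compact it is projective, and by Levi's theorem $F_i$ extends as a meromorphic map $[k_0:\dots:k_l]$, where the holomorphic functions $k_j$ have a common zero set $I_i$ of complex codimension at least $2$. In either case $F_i^*\omega_i=\dbd u_i$ for a plurisubharmonic function $u_i$ on $V^+$. In the projective case $u_i$ differs by a locally bounded function from a positive multiple of $\log\sum|k_j|^2$.

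Since $H^1(V,{\cal O})=0$ and $H^2(V,\bR)=0$, every closed real $(1,1)$-form on $V$ has a potential. By the open mapping theorem, $F_i^*\omega_i$ has potentials on $V$ which converge smoothly to $\varphi$. Pluriharmonic functions extend from $V$ to $V^+$, so we may suppose that $u_i\to\varphi$ on $V$.

Any point of $V^+\setminus(V\cup S)$ lies in a closed ball $D\subset V^+\setminus S$ of a complex $2$-plane, with $\partial D\subset V$, because almost every $2$-plane through the point misses $S\cap V^+$. On a strictly convex neighbourhood of $D$ there are maps $\sigma_i'\to{\rm id}$ with $f_i\circ\sigma_i'$ holomorphic, by the stability of such domains \cite{H}. The holomorphic maps $(\sigma_i')^{-1}\sigma_i$, defined near $\partial D$, extend over a neighbourhood of $D$ and converge there to the identity. This extends $\sigma_i$ near $D$, and the maximum principle for pluriharmonic functions gives $u_i\to\varphi$ there. As $V^+\setminus S$ is simply connected, continuing $\sigma_i$ along paths gives (a).

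The $u_i$ are locally bounded above, by the maximum principle, and converge almost everywhere. So $u_i\to\varphi$ in $L^1_{\rm loc}$, and Hartogs' lemma gives the upper bound in (b).

Now we use integrality. Let $y\in I_i$. On a small disc about $y$ in a generic line, with coordinate $\zeta$, the function $u_i-\nu\log|\zeta|^2$ is smooth for some $\nu>0$, and the restriction of $F_i$ extends holomorphically. The boundary of the disc also bounds a $2$-chain in $V^+\setminus I_i$. The images of the disc and the chain form a cycle, on which the integral of $\omega_i$ is $\pm2\pi\nu$ by Stokes' theorem. Hence the Lelong number $\nu$ is at least $1$, and $\Delta u_i$ has mass at least $ct^{2n-2}$ in $B(y,t)$. Since $u_i\to\varphi$ in $L^1_{\rm loc}$, the set $I_i$ misses any given compact set for large $i$.

The Jacobian of $F_i$ has no zeros in $V$, so by Hartogs' theorem it has none near $x$. The Einstein equation gives (\ref{MA}) with $h_i$ pluriharmonic, and $h_i\to0$ because this is so on $V$. For (c), apply Hartogs' theorem on a smaller shell about $x$ missing $S$, and then the maximum principle to the pluriharmonic functions $u_i\circ\gamma_i'-u_i$.

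Finally, in (d) we have $u_i\to\varphi$ uniformly on a ball about $x$. The implicit function theorem gives other solutions of (\ref{MA}) on this ball which converge smoothly to $\varphi$. Savin's theorem \cite{S} says that a solution which is uniformly close to a smooth solution, at which the equation is elliptic, is $C^{2,\alpha}$-close to it in the interior. So $F_i^*g_i$ converges smoothly to the Euclidean metric near $x$. Lifting geodesics through $F_i$, we get $\rho\circ F_i\geq c$ near $x$, and thus $\rho_\infty(x)>0$. This proves the proposition.

\medskip

The lower bound in (d) is not automatic, since $u_i$ could lie far below $\varphi$ on a very thin set near $S$. The next two lemmas exclude this in different ways.

\begin{lem}
There is no $x\in S\cap W$ with $\delta(x)=2$.
\end{lem}

At such a point Proposition 2 applies, by (\ref{dims}). Suppose first that $\fg$ vanishes at $x$. By (F) and (c), a finite group $\Gamma_i$ of identifications of $f_i$ acts holomorphically near $x$, by maps close to rotations about $x$. The $\Gamma_i$-average of $|y-x|^2$ is strictly convex, so its minimum is a fixed point. As $F_i$ is invariant and locally injective, $\Gamma_i$ is trivial. An identification of $\hf_i$ near the identity is then a vertical translation by a multiple of $\ell_i$, so it is trivial too. Thus $\hat\fg=0$, contradicting $\delta(x)=2$.

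So some $Y\in\fg$ is non-zero at $x$, and (E) shows that $v_i\to0$. This forces $\lambda_i\leq0$ for large $i$. For if $\lambda_i>0$ then $M_i$ has diameter at most $C\lambda_i^{-1/2}$ and, since $c_1^n\geq1$, volume at least $c\lambda_i^{-n}$, which gives $v_i\geq c$.

Choose real coordinates $(\xi_1,\xi')\in\bR\times\bR^{2n-1}$ centred at $x$ with $Y=\partial/\partial\xi_1$. Locally $S=\bR\times S'$ with $\dim S'<1$. So for some small $b$ the cylinder $T=\{|\xi_1|\leq b,\ |\xi'|\leq b\}$ has its side $\{|\xi'|=b\}$ disjoint from $S$. If $b$ and $c>0$ are small, the function $\psi=|\xi'|^2-c\xi_1^2$ has positive Euclidean Laplacian on $T$. Fix a small $\varepsilon>0$, let $y_i$ minimise $u_i-\varphi-\varepsilon\psi$ over $T$, and let $y$ be a limit point of the $y_i$.

At an interior minimum the left side of (\ref{MA}) would be at least $c'\varepsilon$. The right side is at most $o(1)$, because $\lambda_i\leq0$ and $u_i$ is bounded above. So $y\in\partial T$. If $y\in S$ then $\xi_1(y)=\pm b$ and $|\xi'(y)|<b$. Applying (c) to $\gamma=\exp(\mp bY)$ then gives points of $T$ at which our function is smaller by $\varepsilon cb^2-o(1)$, which is impossible. Hence $y\notin S$, and (a) gives $u_i-\varphi\geq-C\varepsilon-o(1)$ on $T$. Since $\varepsilon$ is arbitrary, (d) shows that $x\notin S$. This proves the lemma.

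\begin{lem}
There is no $x\in S\cap W$ near which $\dim S<2n-5$.
\end{lem}

By Proposition 2 it suffices to show that $\liminf(u_i-\varphi)(y_i)\geq0$ whenever $y_i$ converges to a point of $S\cap N$. Make a translation in $\bH$, and add an affine function to $u_i$, so that this point is the origin. By Lemma 3 and (F) its orbit is locally a point or a horizontal curve. So near the origin
\begin{equation}\label{horiz}
|\tau|\leq C|y|^3\qquad\mbox{on the orbit of the origin.}
\end{equation}
We use this to construct CR functions on $P_i$ which peak there. In what follows $t$ is small and fixed, and $i$ is large depending on $t$. Constants are independent of $t$, and $O(t^\infty)$ denotes a quantity which is $O(t^k)$ for every $k$.

Say that a function on $P_i$ has frequency $k$ if it is an eigenfunction of $\partial_\tau$ with eigenvalue $\ii k$. Such a function is a section of a line bundle with curvature $-\ii k\omega_i$, and it is CR when the section is holomorphic. Let $\|\ \|$ be the $L^2$ norm on $P_i$, with the volume form divided by $\hv_i$.

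\medskip\noindent{\it Construction.} Fix a non-zero smooth function $\phi\geq0$ supported in $(1,2)$. Then $\Phi(\zeta)=\int\phi(k)e^{\ii k\zeta}dk$ decreases rapidly on the closed upper half-plane. Fix a cut-off function on $\bC^n$, equal to $1$ near $0$ and with small support. Since $S$ has zero capacity, we can approximate it to within $e^{-1/t}$ in $W^{1,2}$ by a smooth function $\chi$ with values in $[0,1]$ which also vanishes near $S$. Put
$$h(y,\tau)=\chi(y)\,\Phi\left(t^{-2}(\tau+\ii|y|^2/4)\right),\qquad H_i^0(q)=\hv_i\sum_{\hf_i(q')=q}h(q').$$
The second factor of $h$ is CR on $\bH$, and the frequencies of $H_i^0$ lie in $[t^{-2},2t^{-2}]$. By (E) and the Cauchy-Schwarz inequality,
$$\|H_i^0\|^2\leq C\int(1+\tau^2)|h|^2\leq C,$$
and in the same way $\|\db H_i^0\|=O(t^\infty)$.

In each of these frequencies the Bochner-Kodaira formula gives $\Box\geq ct^{-2}$ on $(0,1)$-forms over the complete manifold $M_i$. So $H_i=H_i^0-\db^*\Box^{-1}\db H_i^0$ is CR. Let $R=d(x_i,\pi(\cdot))$ and let $A$ be a constant. Inserting the weight $e^{AR}$ in the quadratic form of $\Box$ changes the lower bound by $O(A^2)$, as in Agmon's estimate. Hence for small $t$
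\begin{equation}\label{corr}
\|e^{AR}(H_i-H_i^0)\|=O(t^\infty).
\end{equation}

\medskip\noindent{\it Upper bound.} A CR function satisfies $\Delta H=\partial_\tau^2H+\ii n\partial_\tau H$. So
$$\Xi=\sum_{j\geq0}(t^2/4)^{2j}|\partial_\tau^jH_i|^2$$
satisfies $\Delta\Xi\geq-Ct^{-4}\Xi$, and $\int e^{2AR}\,\Xi\leq C\hv_i$. If $A=A(n)$ is large enough, Bishop-Gromov comparison gives $\Vol\, B(q,t^2)\geq ct^{4n+2}e^{-2AR(q)}\hv_i$ for all $q$. The mean value inequality on these balls shows that $|H_i|\leq Ct^{-2n-1}$ on all of $P_i$.

Lift $F_i$ to a map $\hat F_i:N\times\bR\to P_i$ with $\hat F_i^*\eta_i=d\tau+{\rm Im}\,\partial u_i$. We can normalise it so that, over $N\setminus S$, it differs from $\hf_i$ by maps tending to the identity. Then
$$H_i\circ\hat F_i(y,\tau)=\tilde H_i\left(y,\tau+\ii u_i(y)/2\right),$$
where $\tilde H_i(y,\zeta)$ is a finite sum of terms $c_k(y)e^{\ii k\zeta}$, with $c_k$ holomorphic on $N$ and $t^{-2}\leq k\leq2t^{-2}$. The maximum principle in $\zeta$ gives
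\begin{equation}\label{PL}
|\tilde H_i(y,\zeta)|\leq Ct^{-2n-1}\max(e^{\mu},e^{2\mu}),\qquad \mu=t^{-2}\left(u_i(y)/2-{\rm Im}\,\zeta\right).
\end{equation}
Since $u_i\leq\varphi+o(1)$, Cauchy's estimates bound the derivative of $\tilde H_i$ by $Ct^{-2n-3}$ where $|y|,|\zeta|\leq t^2$.

\medskip\noindent{\it Lower bound.} Let $Q$ be a compact subset of the ball of radius $t^{4n+5}$ about the origin of $\bH$, missing $S\times\bR$ and having half the measure of the ball. For $q\in Q$ consider the sum defining $H_i^0(\hf_iq)$. By (E), the terms $q'=(y,\tau)$ with $|y|\geq t^{0.9}$ or $|\tau|\geq t$ contribute $O(t^\infty)$. The remaining points are images of $q$ under identifications, so they lie within $2t^{4n+5}$ of the orbit of the origin. By (\ref{horiz}) they have $|\tau|\leq Ct^{2.7}$. So ${\rm Re}\,h(q')\geq0$ for all of them, and ${\rm Re}\,h(q')\geq c\chi(y)$ when $|y|\leq t$.

The image under $\hf_i$ of the ball of radius $t/8$ has volume at most $C\hv_i$, so some point has at least $ct^{2n+1}/\hv_i$ preimages in that ball. Hence there are that many identifications moving the origin by at most $t/2$. For each of them the average of $\chi$ over the image of $Q$ is at least $1/2$. Therefore
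$$\Av_Q\,{\rm Re}\,(H_i^0\circ\hf_i)\geq ct^{2n+1}.$$
By (\ref{corr}) and (E) the same holds for $H_i$. With (a) and the derivative bound, this gives $|\tilde H_i(y_i,0)|\geq ct^{2n+1}$.

Comparing with (\ref{PL}), we find that $\liminf u_i(y_i)\geq-Ct^2\log(1/t)$. Letting $t\to0$ proves the lemma.

\subsection*{The remaining points}

By Lemma 4 and (\ref{dims}), $\delta=0$ on $S\cap W$. Choose $x\in S\cap W$ for which $\hat G_x$ has least dimension and, subject to that, fewest components. If $x'\in S$ is near $x$ then $\hat G_{x'}\subset\hat G_x$ by (F), so the two groups are equal. Translate $x$ to the origin, so that $\hat G_x\subset U(n)$. Near the origin $S$ lies in the fixed subspace of $\hat G_x$, and by Lemma 4 this subspace has complex dimension at least $n-2$. So there are unitary coordinates $(z,w)\in\bC^{n-2}\times\bC^2$ in which $\Psi=(z,\tau,|w|^2)$ is $\hat G_x$-invariant. Since $\dim S\leq2n-4$, some $3$-sphere $L=\Psi^{-1}(z_0,0,r^2)$, with $z_0$ and $r$ as small as we like, misses $S\times\bR$.

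We claim that the group $\Gamma_i$ given by (F) is trivial for large $i$. By (D), a small ball $B_i'\subset P_i$ converges in the Gromov-Hausdorff sense to a ball about the origin in $\bH/\hat G_x$. So there are smooth maps $\Psi_i$ on $B_i'$, with uniformly bounded derivative, such that $\Psi_i\circ\hf_i\to\Psi$. Near $L$ the map $\hf_i$ is the quotient by $\Gamma_i$, and using a cut-off function we arrange that $\Psi_i\circ\hf_i$ is the $\Gamma_i$-average of $\Psi$ there.

For almost every $e$ in a fixed small ball about $(z_0,0)$, the set $X=\Psi_i^{-1}(\{e\}\times(-\infty,r^2])$ is a compact oriented $4$-manifold. Its boundary is $L_i/\Gamma_i$, where $L_i$ is $C^\infty$-close to a round sphere near $L$. By the co-area formula and Lemma 1(c) we can choose $e=e_i$ so that
\begin{equation}\label{slice}
|\Gamma_i|\int_X|\Riem|^2\circ\pi\leq C|\Gamma_i|\,\hv_iE_i^{2/p}\to0 .
\end{equation}

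Over $\partial X$ the bundle $\pi^*TM_i$ has $n-1$ sections which are independent over $\bC$: the horizontal gradients of the components of $\Psi_i$ corresponding to ${\rm Re}\,z_j$ and $|w|^2$. They define a relative second Chern number
$$k_i=\int_Xc_2(\Riem)+\int_{\partial X}\Theta_i\ \in{\bf Z}.$$
Here the transgression form $\Theta_i$ is a universal local expression in the sections, their covariant derivatives and the curvature. Its integral over $L_i$ converges to the corresponding integral for the radial vector field on a ball in $\bC^2$, which is $\pm1$. So (\ref{slice}) gives $|\Gamma_i|\,|k_i|\to1$, and the claim follows.

Thus $\hf_i$ is injective near the origin, on any given compact set missing $S\times\bR$. So small balls at the centre of $B_i'$ have almost Euclidean volume. The Ricci tensor of $P_i$ and its derivative are bounded, so Anderson's theorem \cite{A1} bounds the curvature of $P_i$ on a ball of definite size. By O'Neill's formulae the curvature of $M_i$ is bounded on the projection of this ball. Hence $\rho_\infty(x)>0$. This contradiction proves Theorem 3.

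\section{Proof of Theorem 2: The example}

The metric is the simplest of the Taub-NUT type metrics in \cite{AC}. Its comparison with a flat metric is due to Min \cite{M}. We need a precise decay estimate for the curvature, so we write the metric down.

Let $m=n-1$, $\phi(t)=1-t^{-m}$ and $k(t)=\int_1^t(\xi^m-\xi^{m-1})/(\xi^m-1)\,d\xi$. The equations
$$|z'|^2=se^{s-k(t)},\qquad|z_n|^2=(t^m-1)e^{m(k(t)-s)}$$
define smooth functions $s\geq0$ and $t\geq1$ of $(z',z_n)\in\bC^m\times\bC$. Write the round metric in the variable $z'/|z'|$ as $g_{FS}+\theta_0^2$, where $\theta_0$ is the contact form. Put $\psi=-\frac2m\arg z_n$, $\theta=\theta_0-\frac12d\psi$ and $r=s+t$. Then
$$g=4st\,g_{FS}+r\left(\frac{ds^2}s+\frac{dt^2}{t\phi}\right)+\frac sr(d\psi+2t\theta)^2+\frac{t\phi}r(d\psi-2s\theta)^2 .$$
This is Hermitian for the standard complex structure. Its $2$-form is
$$\omega=d\left((1+s)(1-t)\,d\psi+2st\,\theta_0\right),$$
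which is smooth on $\bC^n$. The volume form is $(st)^{m-1}r\,ds\,dt$ times a fixed angular measure, and this is a constant multiple of the Euclidean volume form. So $g$ is a Ricci-flat K\"ahler metric.

We have $|dr|\leq1$, so $g$ is complete. Moving first along $\{t=1\}$ and then in the $t$ direction shows that the distance to the origin is at most $Cr$. Hence $\Vol\, B(0,R)$ is comparable to $R^{2n-1}$ for large $R$. In particular $g$ is not flat.

We claim that
\begin{equation}\label{decay}
|\Riem|\leq C\,t^{-m-1}r^{-1}.
\end{equation}
Replacing $\phi$ by $1$ gives the flat K\"ahler metric $g_0=d(s-t)^2+d\psi^2+g_{\bC^m}$, where the radius in $\bC^m$ is $2\sqrt{st}$. Let $J_0$ be its complex structure. Then
$$g-g_0=\frac rt\left((\phi^{-1}-1)\,dt^2+(\phi-1)(J_0dt)^2\right).$$
For $g_0$, the function $r$ is the Euclidean norm on $\bR\times\bC^m$ and $r-2t$ is linear. So $|dt|^2=t/r$, and
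$$|\nabla^jt|\leq Ct(tr)^{-j/2},\qquad|\nabla^jr|\leq Cr(tr)^{-j/2}.$$
For $t\geq2$ it follows that $|\nabla^j(g-g_0)|\leq Ct^{-m}(tr)^{-j/2}$, which gives (\ref{decay}) in this region.

From the formula for $g$, the function $|\Riem|^2$ is a polynomial in $s,t$ divided by powers of $s$, $r$, $t$ and $t^m-1$. It is smooth at $t=1$, so the factors $t-1$ cancel. The estimate for $2\leq t\leq3$ shows that its degree in $s$ is at most $-2$. Therefore (\ref{decay}) also holds for $1\leq t\leq2$, $s\geq1$. The remaining region is compact, so the claim is proved.

For $2\leq p<n$ we now have
$$\int_{B(0,R)}|\Riem|^p\leq C\int_0^{R}s^{m-p}\,ds\int_1^\infty t^{m-1-p(m+1)}\,dt\leq CR^{n-p},$$
so $E(0,R)\leq CR^{p+1-n}$. Since $\omega$ is exact, the metrics $R^{-2}g$ satisfy our hypotheses. If $p+a<n-1$, their unit balls about the origin have $E/v^a\to0$, while the curvature on the balls of radius $1/2$ is unbounded. This proves Theorem 2.

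\section{Discussion}

\begin{enumerate}
\item The natural remaining question is whether Theorem 1 holds when $p+a=n-1$, so that the $L^2$ threshold would be exactly $\epsilon(n)v^{n-3}$. In that case Lemma 2 allows $\dim S=2$ at points with $\delta=2$, and the proof of Lemma 3 breaks down. In the example the curvature concentrates along $\{t=1\}$, which unwraps to a half-plane in a complex line.

\item The example is not compact, and we have not shown that the exponent is sharp among compact manifolds. Nor does the example show that the factor $\kappa^{-a}$ is needed in Corollary 1. It shows that this factor cannot be removed by a local small energy estimate of the kind in Theorem 1.

\item Integrality cannot be dropped for any $p<n$. Large balls in Calabi's ALE metric on the canonical bundle of ${\bf CP}^{n-1}$ have $v$ bounded below and $E=O(R^{2p-2n})$. So, for estimates which do not involve the volume, a polarisation lowers the critical exponent by exactly one, from $n$ to $n-1$.
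\end{enumerate}

\end{document}
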